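\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Scalar mode stability of finite-radius black rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study massless scalar perturbations of the Emparan-Reall black ring at finite radius, where the wave equation does not separate. We prove that (i) every ring on the thin branch, down to and including the ring of minimal spin, has neither growing modes nor real-frequency modes, for all azimuthal numbers, and (ii) the same is true of every fat ring when the azimuthal number along the ring is zero or exceeds an explicit bound. The proof uses no expansion in the thickness or in the frequency, and no numerical input. We also show that no ring supports a regular time-independent scalar field that decays at infinity.
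\end{abstract}

\maketitle

\section{Introduction}

The Kerr black hole amplifies waves by superradiance, and yet a massless scalar field has no growing modes in its exterior \cite{whiting,SR}. This is a delicate fact. The known proofs rely on the special form of the wave equation, and the conclusion can be destroyed by adding a non-negative short-range potential \cite{mosch2}. In five dimensions the same question can be asked of the black ring of Emparan and Reall \cite{ER,review}, whose horizon has topology $S^1\times S^2$. Up to scale, these rings are labeled by a thickness parameter $0<\nu<1$. They form a thin branch, $\nu\leq 1/2$, and a fat branch, $\nu>1/2$, which meet at the ring of minimal spin. Whenever rings of a given mass and angular momentum exist, one of them lies on the thin branch.

Scalar perturbations of the ring were considered by Cardoso, Dias and Yoshida \cite{CDY}. They were able to separate the wave equation at zero frequency, and in the infinite-radius limit $\nu\to0$, where the ring becomes a boosted black string. Using matched asymptotic expansions and a numerical search, they found the string to be stable. That limit has no superradiant scattering \cite{NM,CDY}, whereas a ring of finite radius does. Dias \cite{dias} later found a superradiant instability when a large ring also spins on its $S^2$. Singly spinning rings are known numerically to be unstable to gravitational perturbations \cite{SW,FKT}, but this does not decide the scalar problem.

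Rigorous results at finite radius are few. Moschidis \cite{mosch1} proved logarithmic decay for axisymmetric waves, which are not superradiant. Sufficiently thin rings have stably trapped light rays \cite{IIT}, and Benomio \cite{benomio} used stable trapping to show that decay can be no faster than logarithmic, assuming that the energy stays bounded. Superradiance combined with trapping is the usual recipe for a black hole bomb, so growing modes are a real possibility. We know of no published result that excludes them for non-axisymmetric waves on any ring of finite radius.

In this paper we exclude them on the whole thin branch, and for all but finitely many azimuthal numbers on each fat ring. The wave equation and the precise statement are given in Sec.~\ref{sec:ring}. In Sec.~\ref{sec:real} we treat real frequencies, and in Sec.~\ref{sec:growing} we pass to growing modes by a continuity argument.

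The closest precedent for our method is Hintz's proof of mode stability for Kerr-de Sitter black holes \cite{hintz}. He splits the separated radial equation at one point and uses a monotone current on each side. The current of Sec.~\ref{sec:current} is an operator-valued version of his, and the passage from real to complex frequencies by deformation also follows a standard pattern, used there too. The new difficulty is that the ring has no radial equation. We use two different foliations, by tori near the horizon and by spheres near infinity. We show that the non-separable part of the potential is monotone along each of them, and that the region left between them is classically forbidden.

\section{\label{sec:ring}Scalar perturbations in the black ring}

\subsection{The black ring}

In the coordinates of \cite{review} the metric is
\begin{equation}
ds^2=-\frac{F(y)}{F(x)}\Big(dt-CR\frac{1+y}{F(y)}d\psi\Big)^2
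+\frac{R^2F(x)}{(x-y)^2}\Big[-\frac{G(y)}{F(y)}d\psi^2-\frac{dy^2}{G(y)}+\frac{dx^2}{G(x)}+\frac{G(x)}{F(x)}d\phi^2\Big],
\end{equation}
where $F(x)=1+\lambda x$, $G(x)=(1-x^2)(1+\nu x)$ and $C^2=\lambda(\lambda-\nu)(1+\lambda)/(1-\lambda)$. Equilibrium requires $\lambda=2\nu/(1+\nu^2)$. The angles $(\tilde\psi,\tilde\phi)=\sqrt{1+\nu^2}\,(\psi,\phi)$ then have period $2\pi$. The horizon, $y=-1/\nu$, has angular velocity $\Omega=R^{-1}\sqrt{(\lambda-\nu)/[\lambda(1+\lambda)]}$. We define
\begin{equation}
\delta=\frac{1-\nu}{2\nu},\qquad \ep=\frac{1-\nu}{2}=\nu\delta,\qquad \sigma=\sqrt{1+\delta},\qquad
U=\frac{1+x}{2\delta},\qquad V=-\frac{1+y}{2\delta}.
\end{equation}
The thin branch is $\delta\geq1/2$. The exterior is $0\leq U\leq1/\delta$, $0\leq V<1$. The horizon is at $V=1$, the other three sides are axes of rotation, and infinity is the corner $U=V=0$.

\subsection{The wave equation of the black ring}

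Consider a massless field $\Phi(U,V)\,e^{-i\omega t+im\tilde\psi+in\tilde\phi}$, with $m$ and $n$ integers. By complex conjugation we may take $m\geq0$. Set
\begin{equation}
\mu=\frac m2,\qquad k=\omega R\sqrt{\frac{\nu}{(1-\nu)(1+\nu^2)}},\qquad \ell=\frac1{U+V},
\end{equation}
so that $\omega=m\Omega$ corresponds to $k=\mu/\sigma$. Since $\sqrt{-g}=R^4F(x)/(x-y)^4$, the wave equation is
\begin{equation}
\ell^{-2}\big[\partial_U(\ell^2P\,\partial_U\Phi)+\partial_V(\ell^2Q\,\partial_V\Phi)\big]+(W-N)\Phi=0,
\label{wave}
\end{equation}
with $P=U(1+U)(1-\delta U)$, $Q=V(1-V)(1+\delta V)$, $N=n^2(\ep+U)/(4\ep P)$, and
\begin{align}
W&=\frac{1}{\ep-V}\Big[k^2(\ep+U)^2\ell^2-\frac{\big(\mu(\ep-V)+jkV\big)^2}{\ep Q}\Big],\qquad j=\sqrt{\frac{(1+\nu)^3}{8\nu}}.
\label{W0}
\end{align}
The pole at the ergosurface $V=\ep$ cancels, and partial fractions give
\begin{equation}
W=k^2(\ep+2U+V)\ell^2-\frac{\mu^2}{V}+\frac{\xi_1^2}{1-V}+\frac{\xi_2^2}{1+\delta V},\qquad
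\xi_1=\frac{\mu-\sigma k}{\sqrt\delta},\quad \xi_2=\sigma\mu-k.
\label{W}
\end{equation}
The first term is the one that prevents separation. For the continuity argument we replace $W$ in (\ref{wave}) by
\begin{equation}
W_\theta=\theta W-(1-\theta)\frac{\mu^2}{V},\qquad 0\leq\theta\leq1 .
\end{equation}
The physical equation is $\theta=1$. The singular terms on the axes do not depend on $\theta$, so for every $\theta$ we have a smooth elliptic equation for $\Phi e^{im\tilde\psi+in\tilde\phi}$. All solutions are understood to be smooth on the axes, which then contribute no boundary terms. The coefficients are analytic in the open rectangle, so a solution that vanishes on an open set vanishes identically.

We will use two other forms of the equation. The first is adapted to the tori $V={\rm const}$. With $\Psi=\ell\Phi$,
\begin{equation}
\partial_V(Q\,\partial_V\Psi)+(W_\theta-\delta V-H)\Psi=0,\qquad H=-\partial_UP\,\partial_U+\delta U+N.
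\label{nearform}
\end{equation}
The second is adapted to spheres that enclose the whole ring. Define
\begin{equation}
z=(1-V)(1-\delta U)\ell,\qquad s=V\ell,\qquad D=z(z+\sigma^2),\qquad E=1-\delta UV,\qquad \rho=\ell E .
\end{equation}
Then $0\leq s\leq1$, infinity is $z\to\infty$, and (see Appendix~\ref{app:coord})
\begin{equation}
\partial_z(D\,\partial_z\Phi)+\partial_s\big[s(1-s)\partial_s\Phi\big]+\frac{W_\theta-N}{\rho}\,\Phi=0 .
\label{farform}
\end{equation}
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the product and norm of $L^2(dU)$ on a torus and of $L^2(ds)$ on a sphere. The product is antilinear in its first entry.

\subsection{Boundary conditions and statement of the result}

Let $\kappa_H=\sqrt\theta\,\sigma(\sigma k-\mu)/\sqrt\delta$ and $\kappa_\infty=\sqrt{\theta\ep}\,k$. A {\it mode} is a nonzero solution that is regular on the future horizon and outgoing at infinity. Regularity means that $(1-V)^{i\kappa_H/\sigma^2}\Psi$ is smooth up to $V=1$. For $\im k>0$, outgoing means exponentially decaying. For real $k$ it means $\Phi\sim z^{-3/4}e^{2i\kappa_\infty\sqrt z}$, or simply decay if $k=0$. A real-frequency mode therefore satisfies
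\begin{equation}
\int^1\big\|\partial_V\big[(1-V)^{i\kappa_H/\sigma^2}\Psi\big]\big\|^2dV<\infty,\qquad
\int^\infty\Big(\|\Phi\|^2+z^2\big\|\partial_z\Phi-i\kappa_\infty z^{-1/2}\Phi\big\|^2\Big)dz<\infty .
\label{bc}
\end{equation}
The first condition implies that $(1-V)^{i\kappa_H/\sigma^2}\Psi$ has a limit $\Psi_H$ at the horizon, in $L^2(dU)$. Our result is the following.

\medskip
\noindent{\bf Theorem.} {\it The massless scalar wave equation on the Emparan-Reall black ring has no mode with $\im\omega\geq0$ in either of the following cases:}
\begin{itemize}
\item[(A)] {\it $0<\nu\leq1/2$, with $m$ and $n$ arbitrary;}
\item[(B)] {\it $1/2<\nu<1$, with $m=0$ or $|m|\geq7(1+\nu)/(1-\nu)$, and $n$ arbitrary.}
\end{itemize}
{\it For the remaining values of $m$ on a fat ring, any such mode must have $0<\re\omega/m\leq\Omega$. In particular, no ring has a mode with $\omega=0$.}

\section{\label{sec:real}Real frequencies}

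\subsection{\label{sec:nonsuper}Frequencies outside the superradiant window}

Multiply (\ref{wave}) by $\ell^2\bar\Phi$ and integrate between a torus and a sphere. By the second condition in (\ref{bc}), there is a sequence of spheres going to infinity along which
\begin{equation}
\la\Phi,D\partial_z\Phi\ra-i\kappa_\infty Dz^{-1/2}\|\Phi\|^2\to0 .
\end{equation}
By the first, there is a sequence of tori along which $\la\Psi,Q\partial_V\Psi\ra\to i\kappa_H\|\Psi_H\|^2$.

If $\theta=0$, or if $m=k=0$, both $\kappa$'s vanish and $W_\theta\leq0$. The real part of the identity then shows that $\Phi$ is constant, hence zero.

Now let $\theta>0$. The imaginary part gives
\begin{equation}
\kappa_H\|\Psi_H\|^2+\kappa_\infty\lim Dz^{-1/2}\|\Phi\|^2=0 ,
\end{equation}
where the second term is absent if $k=0$. So $\Psi_H=0$ whenever $\kappa_H\neq0$ and $\kappa_H\kappa_\infty\geq0$. For $k=0$, Eq.~(\ref{nearform}) separates. Each component along an eigenfunction of $H$ solves an ordinary differential equation with exponents $\pm i\kappa_H/\sigma^2$ at $V=1$, and tends to zero there, so it vanishes. This case uses only (\ref{bc}). For $k\neq0$, a mode with $\Psi_H=0$ vanishes by unique continuation from the horizon, as shown in Appendix~\ref{app:ends}.

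We are left with $m\geq1$, $\theta>0$ and
\begin{equation}
0<\tau\leq1,\qquad \tau\equiv\frac{\sigma k}{\mu}=\frac{\omega}{m\Omega}.
\end{equation}
In the rest of this section we show that in cases (A) and (B) no nonzero solution at these frequencies satisfies (\ref{bc}).

\subsection{The superradiant potential}

The function $W$ decreases with $U$. On the outer axis $U=0$ we have $z=1/V-1$ and $\rho=1/V$, and $W/\rho$ equals
\begin{equation}
{\cal W}(z)=k^2(\ep z+1+\ep)-\mu^2+\frac{\xi_1^2}{z}+\frac{\xi_2^2}{z+\sigma^2}.
\end{equation}
We complete the square in two ways. Let $\eta=\sqrt{(1+\delta)(1+2\delta)}$. The first way is
\begin{equation}
{\cal W}=\ep k^2\frac{(z-z_1)^2}{z}-b_0-b_1\frac{z}{z+\sigma^2},\qquad z_1=\frac{\xi_1}{\sqrt\ep\,k}=\frac{\eta}{\delta}\,\frac{1-\tau}{\tau},
\label{sq1}
\end{equation}
where
\begin{equation}
b_1=\mu^2\Big(1-\frac{\tau}{\sigma^2}\Big)^2,\qquad
b_0=\frac{\mu^2\tau}{\sigma^2}\Big[2(1-\tau)(1-\sigma\sqrt\nu)+\frac{\tau\nu\delta^2}{\sigma^2}\Big]\geq\frac{\mu^2\tau\nu\delta^2}{\sigma^4}>0 .
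\label{b}
\end{equation}
The inequality follows from $2(1-\sigma\sqrt\nu)\geq1-\sigma^2\nu=\nu\delta$. We also note that $b_0+b_1=\mu^2-k^2(1+\ep)-2\sqrt\ep\,k\xi_1\leq\mu^2$.

For the second way, observe that ${\cal W}(-1)=0$, because $\xi_2^2=\delta(\xi_1^2+\mu^2-k^2)$. Hence $D{\cal W}/(z+1)$ is a quadratic polynomial, and
\begin{equation}
{\cal W}=\ep k^2\,\frac{z+1}{D}\big[(z-z_2)^2-\Delta\big],\qquad
z_2=\frac{\mu^2-k^2(1+\ep\sigma^2)}{2\ep k^2}=\frac\delta2+\eta z_1+\frac\delta2z_1^2 ,
\label{sq2}
\end{equation}
for some constant $\Delta$. Thus $z_2>z_1$ and $z_2\geq\delta/2$. By (\ref{sq1}), ${\cal W}$ is negative at $z_1$ (as a limit, if $z_1=0$). It follows that $\Delta>0$ and that ${\cal W}<0$ on $(z_1,z_2]$.

Set $v=1/(1+z_1)$. We divide the exterior into the near region $V\geq v$, the far region $z\geq z_2$, and the intermediate region $V\leq v$, $z\leq z_2$. The near and far regions are disjoint, since $z\leq1/V-1$.

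\subsection{\label{sec:current}A monotone current}

In both the near and the far region the equation will take the form
\begin{equation}
(pu')'+\Big(\frac{\xi^2a^2}{p}-{\cal B}\Big)u=0 .
\label{model}
\end{equation}
Here $u$ takes values in $L^2$ of a torus or a sphere, $p>0$, $\xi$ is a real constant, and ${\cal B}$ is a symmetric operator that depends on the radial variable. The function $a$ vanishes at the left endpoint and is positive to its right. Put $\Pi=pu'-i\xi au$, so that $\Pi'={\cal B}u-i\xi a'u-i\xi a\Pi/p$. For real functions $q>0$ and $Y$ define (compare \cite{hintz})
\begin{equation}
{\cal J}=q\Big[\frac ap\|\Pi\|^2-a\la u,{\cal B}u\ra+a'\,\re\la u,\Pi\ra\Big]+Y\|u\|^2 .
\end{equation}
On differentiation the terms containing $\xi$ cancel, and
\begin{equation}
{\cal J}'=\frac{\cal G}{p^2}\|\Pi\|^2+\Big[(qa')'+\frac{2Y}{p}\Big]\re\la u,\Pi\ra+\big\la u,[Y'-a(q{\cal B})']u\big\ra,\qquad
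{\cal G}=\frac{p^2}{a}\Big(\frac{qa^2}{p}\Big)'.
\end{equation}
Therefore ${\cal J}'\geq0$ if ${\cal G}>0$ and, as quadratic forms,
\begin{equation}
Y'-a(q{\cal B})'\geq\frac{1}{\cal G}\Big[Y+\frac p2(qa')'\Big]^2 .
\label{riccati}
\end{equation}
If in addition $\liminf{\cal J}\leq0$ at the right endpoint, then ${\cal J}\leq0$ at the left endpoint. This reads
\begin{equation}
qa'\,\re\la u,pu'\ra\leq-Y\|u\|^2 .
\label{dtn}
\end{equation}

\subsection{The near region}

In this subsection we assume $\tau<1$, so that $v<1$. We will prove that at $V=v$
\begin{equation}
\re\la\Psi,Q\,\partial_V\Psi\ra\leq-\frac{Q}{1+v}\|\Psi\|^2\quad\hbox{in case (A)},\qquad
\re\la\Psi,Q\,\partial_V\Psi\ra\leq-\frac{Q}{v}\|\Psi\|^2\quad\hbox{in case (B)}.
\label{nearresult}
\end{equation}

Let $S=V(1+\delta V)$, $f=1-v/V$ and $\xi=-\sqrt{\theta\ep}\,k/v$. From (\ref{W}) and (\ref{sq1}),
\begin{align}
W_\theta&=\frac{\xi^2f^2}{1-V}-b_1\frac{1-V}{S}-\frac{b_0}{V}-T,\\
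T&=\theta k^2\Big[\ep\Big(\frac1{V^2}-\ell^2\Big)+\frac{U^2\ell^2}{V}\Big]+(1-\theta)\Big[\frac{\mu^2-b_0-b_1}{V}+\frac{b_1\sigma^2}{1+\delta V}\Big].
\end{align}
The non-separable term is contained in $T$, which is non-negative and non-increasing in $V$.

The function $u=S^{1/4}\Psi$ solves (\ref{model}) with $p=(1-V)\sqrt S$ and $a=f$. Choosing $q=\sqrt S$ we have
\begin{equation}
q{\cal B}=H+\frac{\delta-1+\delta V}{4}+\Big(b_1-\frac1{16}\Big)\frac{1-V}{S}+\frac{b_0}{V}+T .
\end{equation}
Hence $-(q{\cal B})'\geq\Sigma-\delta/4$, where
\begin{equation}
\Sigma=\Big(b_1-\frac1{16}\Big)\chi+\frac{b_0}{V^2},\qquad \chi=\frac{1+2\delta V-\delta V^2}{S^2},\qquad \frac{1}{\sigma^2V^2}\leq\chi\leq\frac1{V^2}.
\end{equation}
The other quantities in (\ref{riccati}) are
\begin{equation}
{\cal G}=S\Big[f+\frac{2v(1-V)}{V^2}\Big],\qquad \frac p2(qa')'=-\frac{v(1-V)(3+2\delta V)}{4V^2}.
\end{equation}
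Write $Y=Z-v(1-V)S'/(4V^2)$. Then (\ref{riccati}) follows from
\begin{equation}
Z'+\frac{v}{2V^3}+\frac{v(2\delta-1)}{4V^2}+f\Big(\Sigma-\frac\delta4\Big)\geq\frac1{\cal G}\Big[Z-\frac{v(1-V)S}{V^3}\Big]^2 ,
\label{R}
\end{equation}
and (\ref{dtn}) becomes $\re\la\Psi,Q\partial_V\Psi\ra\leq-vZ(v)\|\Psi\|^2$.

We also need the limit of ${\cal J}$ at the horizon. A positive function $\varphi$ gives the lower bound $H\geq(H\varphi)/\varphi$. Dropping $N\geq0$ and taking $\varphi=(1+U)^{-1/2}$, we find
\begin{equation}
H\geq\frac12-\frac{U(1-\delta U)}{4(1+U)}\geq H_0,\qquad H_0=\frac5{12}\ \hbox{ in case (A)},\qquad H_0=\frac14\ \hbox{ in case (B)}.
\end{equation}
Since $\xi f(1)=\kappa_H/\sigma$, condition (\ref{bc}) says that $\Pi/(1-V)$ is square integrable. So $\|\Pi\|^2/(1-V)\to0$ along a sequence, while $\|u\|$ stays bounded. Thus $\liminf{\cal J}\leq0$ provided that
\begin{equation}
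Z(1)\leq(1-v)\Big(H_0+\frac{2\delta-1}{4}+b_0\Big).
\label{terminal}
\end{equation}
It remains to find $Z$.

\medskip
{\it Case (A).} Take
\begin{equation}
Z=fA+\frac{v(1-V)}{V}B,\qquad A=\Big(\frac\delta2+\frac16\Big)V,\qquad B=\frac{1+\delta V}{1+V}.
\end{equation}
This satisfies (\ref{terminal}), and $vZ(v)=Q(v)/(1+v)$. By the Cauchy-Schwarz inequality, the right side of (\ref{R}) is at most
\begin{equation}
f\,\frac{A^2}{S}+\frac{v(1-V)}{2S}\Big(B-\frac{S}{V^2}\Big)^2 .
\end{equation}
Collecting the coefficients of $f$ and of $v/V$, we see that (\ref{R}) follows from the two inequalities
\begin{equation}
A'-\frac\delta4-\frac{A^2}{S}+\Sigma\geq0,\qquad
\big[(1-V)B\big]'+\frac AV+\frac1{4V}+\frac\delta2-\frac{(1-V)B^2}{2(1+\delta V)}\geq0 .
\label{two}
\end{equation}
The left side of the second one, multiplied by $(1+V)^2$, equals
\begin{equation}
\delta\Big[2-\frac{V(1-V)}{2}\Big]-\frac{11}{6}+\frac{13V}{12}+\frac1{4V}+\frac{V^2}{6}\geq\frac{15}{16}-\frac{11}{6}+1>0 .
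\end{equation}
In the first one,
\begin{equation}
A'-\frac\delta4-\frac{A^2}{S}=\frac{\delta/4+1/6-V/36}{1+\delta V}\geq\frac{19}{108}\qquad(\delta\geq1/2).
\end{equation}
Since $\mu\geq1/2$ and $\sigma^2\geq3/2$, we have $b_1\geq(1-2\tau/3)^2/4$. If $\tau\leq3/4$, this gives $\Sigma\geq0$. If $\tau>3/4$, then $b_1\geq1/36$, and $\eta/\delta\leq2\sqrt3$ gives $z_1<2/\sqrt3$. So $V^{-2}\leq(1+z_1)^2<5$, and $\Sigma\geq-25/144>-19/108$. This proves (\ref{two}).

\medskip
{\it Case (B).} Here $\delta<1/2$, and the hypothesis on $m$ says that $L\equiv\mu\delta/\sigma^2\geq7/2$. By (\ref{b}), $b_1\geq L^2$ and $b_0\geq\nu L^2\tau\geq6v$. We used $\nu>1/2$ and $\tau\geq v$, which holds because $\eta\geq\delta$. Take
\begin{equation}
Z=\frac{v(1-V)S}{V^3}+\frac{3vf}{2V^2}.
\end{equation}
This satisfies (\ref{terminal}), and $vZ(v)=Q(v)/v$. The left side of (\ref{R}) is
\begin{equation}
\frac{v(3-2\delta)}{4V^2}+f\Big(\Sigma-\frac\delta4-\frac{9v}{2V^3}\Big).
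\end{equation}
From $V(V-v)+2v(1-V)\geq v(1-v)\geq vf$ we get ${\cal G}\geq vf/V$, so the right side is at most $9vf/(4V^3)$. It is therefore enough that $V^2\Sigma\geq27/4+1/8$. This holds, since $V^2\Sigma\geq\frac23(L^2-\frac1{16})\geq65/8$. The proof of (\ref{nearresult}) is complete.

\subsection{The far region}

We now prove that, in both cases, at $z=z_2$
\begin{equation}
\re\la\Phi,D\,\partial_z\Phi\ra\leq-\frac{\sqrt3}{2}\sqrt{z_2(z_2+1)}\;\|\Phi\|^2 .
\label{farresult}
\end{equation}
The key fact, derived in Appendix~\ref{app:coord}, is the decomposition
\begin{equation}
\frac W\rho={\cal W}(z)-\Gamma_1(s)-\Gamma_2(z,s),\qquad \Gamma_1=(1-s)\Big(\frac{\mu^2}{s}-c_0k^2\Big),\qquad c_0=1-\ep+\ep\delta ,
\label{decomp}
\end{equation}
in which $\Gamma_2$ is non-negative and non-increasing in $z$. The functions $N/\rho$ and $\mu^2/(sE)-\Gamma_1$ have the same two properties, and so does $(z+1)/D$.

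Write $w=z+1$, $w_2=z_2+1$ and $\zeta=z-z_2$. By (\ref{sq2}), Eq.~(\ref{farform}) is (\ref{model}) with $u=\Phi$, $p=D$, $a=\zeta\sqrt w$, $\xi=\kappa_\infty$, and
\begin{equation}
{\cal B}=-\partial_s\,s(1-s)\,\partial_s+\Gamma_1+\theta\Big(\ep k^2\Delta\frac wD+\Gamma_2\Big)+(1-\theta)\Big(\frac{\mu^2}{sE}-\Gamma_1\Big)+\frac N\rho .
\end{equation}
In particular ${\cal B}'\leq0$.

Next we bound ${\cal B}$ from below. Since $m\geq1$, $\Phi$ vanishes at $s=0$, and the positive function $\sqrt s$ gives $-\partial_ss(1-s)\partial_s\geq3/4-1/(4s)$. We have $k^2\leq\mu^2/\sigma^2$ and
\begin{equation}
\frac{c_0}{\sigma^2}=\frac{1+\delta+\delta^2}{(1+\delta)(1+2\delta)}\leq1 ,
\end{equation}
so $\Gamma_1\geq0$. In case (A) this ratio is at most $7/12$ and $\mu\geq1/2$, which gives ${\cal B}\geq1/2-7/48$. In case (B) $\mu\geq1$, which gives ${\cal B}\geq s+3/(4s)-5/4\geq\sqrt3-5/4$. In both cases ${\cal B}\geq1/3$.

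We choose
\begin{equation}
q=\frac1w,\qquad Y=Y_0+\frac{3\zeta}{8\sqrt w},\qquad Y_0=\frac{\sqrt3}{2}\sqrt{z_2}.
\end{equation}
The three quantities in (\ref{riccati}) are then
\begin{align}
Y'-a(q{\cal B})'&\geq w^{-3/2}\Big[\frac{3(2w_2+\zeta)}{16}+\frac\zeta3\Big]\geq\frac{3w_2+4\zeta}{8w^{3/2}},\\
{\cal G}&=\frac{2D(z_2)+\zeta D'(z_2)}{\sqrt w}\geq\frac{2z_2w_2+(2z_2+1)\zeta}{\sqrt w},\\
Y+\frac p2(qa')'&=Y_0+\frac{3\zeta}{8w^{3/2}}-\frac{3\delta z\zeta}{8w^{5/2}}.
\end{align}
The subtracted term in the last line lies between $0$ and $Y_0$, because $\delta\leq2z_2$. So (\ref{riccati}) follows from
\begin{equation}
\frac18(3w_2+4\zeta)\big[2z_2w_2+(2z_2+1)\zeta\big]\geq\Big(Y_0w+\frac{3\zeta}{8\sqrt w}\Big)^2 .
\end{equation}
After subtracting $Y_0^2w^2$ and dividing by $\zeta$, this becomes
\begin{equation}
\frac{(3+2z_2)w_2}{8}+\frac{(2+z_2)\zeta}{4}\geq\frac{3\sqrt3}{8}\sqrt{z_2w}+\frac{9\zeta}{64w}.
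\end{equation}
Use $\sqrt w\leq\sqrt{w_2}+\zeta/2$ and $w\geq1$. The terms without $\zeta$ then require $(3+2z_2)^2(1+z_2)\geq27z_2$, and those linear in $\zeta$ require $23+16z_2\geq12\sqrt{3z_2}$. Both hold for all $z_2\geq0$.

At large $z$ we have ${\cal J}\leq c\sqrt z\,(z^{-2}\|\Pi\|^2+\|\Phi\|^2)$, where $c$ denotes a constant. The quantity in parentheses is integrable by (\ref{bc}), so $\liminf{\cal J}\leq0$. Since $qa'=w_2^{-1/2}$ at $z_2$, Eq.~(\ref{dtn}) gives (\ref{farresult}).

\subsection{Matching conditions}

We first check that $W_\theta<0$ in the interior of the intermediate region. If $1/w_2\leq V<v$, then $W(U,V)\leq W(0,V)={\cal W}(1/V-1)/V<0$. If $V<1/w_2$, decrease $U$ at fixed $V$ until the sphere $z=z_2$ is reached. This increases $W$, and on that sphere $W<0$ by (\ref{decomp}).

Take $\Phi_0=v^2+U+V$ in case (A) and $\Phi_0=1$ in case (B). The differential operator in (\ref{wave}) maps $U+V$ to $-\delta(U+V)^2$, so it is non-positive on $\Phi_0$. Multiply (\ref{wave}) by $\ell^2\bar\Phi$, integrate over the intermediate region, and write $\Phi=\Phi_0\cdot(\Phi/\Phi_0)$ in the gradient term. Dropping non-negative terms on the left, we obtain
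\begin{equation}
\int(-W_\theta)|\Phi|^2\ell^2\,dUdV\leq
\int_{V=v}\!Q\Big[\re\bar\Psi\partial_V\Psi+\Big(\ell-\frac{\partial_V\Phi_0}{\Phi_0}\Big)|\Psi|^2\Big]dU
+\int_{z=z_2}\!D\Big[\re\bar\Phi\partial_z\Phi-\frac{\partial_z\Phi_0}{\Phi_0}|\Phi|^2\Big]ds .
\label{match}
\end{equation}

On $V=v$ we have $\ell\leq1/v$. The coefficient of $|\Psi|^2$ is $v^2\ell^2/(1+v^2\ell)\leq1/(1+v)$ in case (A), and $\ell\leq1/v$ in case (B). So the first integral on the right is non-positive by (\ref{nearresult}). At the threshold $\tau=1$ the near region is empty. We then place the torus at $V<1$ and let $V\to1$ along a suitable sequence. Since $\kappa_H=0$, the first integral tends to zero by (\ref{bc}).

In case (B) the second integral is non-positive by (\ref{farresult}). In case (A) we have $-\partial_z\Phi_0/\Phi_0=1/[\rho(1+v^2\ell)]$. Appendix~\ref{app:coord} shows that $\rho\geq2\sqrt{\delta D}/\sigma^2$ and $\ell\geq z+1/3$. By (\ref{farresult}), the second integral is non-positive if, on $z=z_2$,
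\begin{equation}
(1+v^2\ell)^2\geq\frac{\sigma^4}{3\delta}\Big(1+\frac{\delta}{w_2}\Big).
\label{last}
\end{equation}
From (\ref{sq2}), $v^2z_2=\delta/2+(\eta-\delta)v(1-v)\geq\delta/2+v(1-v)$. Therefore
\begin{equation}
v^2\ell\geq\frac\delta2+\frac v3,\qquad \frac{\delta}{w_2}\leq\frac{2\delta v}{\delta+2}.
\end{equation}
Moreover $\sigma^4\leq\frac95\delta(\delta+2)$ for $\delta\geq1/2$. So (\ref{last}) follows from
\begin{equation}
\frac{(\delta+2)^2}{4}+\frac{v(\delta+2)}{3}\geq\frac35(\delta+2+2\delta v).
\end{equation}
This is linear in $v$. At $v=0$ it says $\delta\geq2/5$. At $v=1$ it says $\delta^2/4-7\delta/15+7/15\geq0$, which is always true.

The right side of (\ref{match}) is thus non-positive. Hence $\Phi$ vanishes in the intermediate region, and so everywhere. Together with Sec.~\ref{sec:nonsuper}, this proves the theorem for real frequencies.

\section{\label{sec:growing}Stability study of the black ring}

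\subsection{Location of growing modes}

Let $0<\theta\leq1$ and $\gamma=\im k>0$. Write $W={\cal A}(k-\mu\varpi)^2-\mu^2{\cal D}$, where by (\ref{W})
\begin{equation}
{\cal A}=(\ep+2U+V)\ell^2+\frac{\sigma^2}{\delta(1-V)}+\frac1{1+\delta V},\qquad
{\cal A}\varpi=\frac{\sigma}{\delta(1-V)}+\frac{\sigma}{1+\delta V}.
\end{equation}
Since $(\ep+2U+V)\ell^2>\ell\geq\delta/(1+\delta V)$, we have $0<\varpi<1/\sigma$ in the exterior. The function $\varpi$ is smooth on the closed rectangle, and ${\cal D}-1/V$ is bounded. Also ${\cal D}\geq0$, because (\ref{W0}) is an indefinite quadratic form in $(k,\mu)$. Set ${\cal D}_\theta=\theta{\cal D}+(1-\theta)/V$.

In this section integrals are taken over the exterior with the measure $\ell^2dUdV$, and $\nabla\Phi\cdot\nabla\Phi'=P\,\partial_U\Phi\,\partial_U\Phi'+Q\,\partial_V\Phi\,\partial_V\Phi'$. Let ${\cal H}$ be the completion of the smooth compactly supported fields in the norm
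\begin{equation}
\|\Phi\|_{\cal H}^2=\int\big[|\nabla\Phi|^2+({\cal A}+\mu^2/V+N)|\Phi|^2\big].
\end{equation}
The bounded form
\begin{equation}
{\mathsf t}(\Phi,\Phi')=\int\Big[\nabla\Phi\cdot\nabla\bar\Phi'+\big(N+\mu^2{\cal D}_\theta-\theta{\cal A}(k-\mu\varpi)^2\big)\Phi\bar\Phi'\Big]
\end{equation}
defines an operator ${\mathsf T}_\theta(k)$ from ${\cal H}$ to its dual, which is analytic in $k$ and continuous in $\theta$. A growing mode belongs to ${\cal H}$ and lies in its kernel.

For a nonzero element of the kernel, the imaginary and real parts of ${\mathsf t}(\Phi,\Phi)=0$ give
\begin{equation}
\int{\cal A}(\re k-\mu\varpi)|\Phi|^2=0,\qquad \int{\cal A}\big[(\re k-\mu\varpi)^2-\gamma^2\big]|\Phi|^2\geq0 .
\end{equation}
These are incompatible for $m=0$. For $m\geq1$ they confine $k$ to the square
\begin{equation}
0<\re k<\mu/\sigma,\qquad 0<\im k<\mu/\sigma .
\label{square}
\end{equation}
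With Sec.~\ref{sec:nonsuper}, this proves the last part of the theorem and the case $m=0$.

\subsection{Absence of growing modes}

Multiplication by $k-\mu\varpi$ is an isomorphism of ${\cal H}$, and
\begin{equation}
-\im{\mathsf t}\big(\Phi,(k-\mu\varpi)\Phi\big)=\gamma\int\Big[|\nabla\Phi|^2+\big(N+\mu^2{\cal D}_\theta+\theta{\cal A}|k-\mu\varpi|^2\big)|\Phi|^2\Big]+\mu\,\im\!\int\bar\Phi\,\nabla\Phi\cdot\nabla\varpi .
\end{equation}
The right side is at least $c\|\Phi\|^2_{\cal H}-c'\int|\Phi|^2$, with $c>0$. The embedding of ${\cal H}$ in $L^2(\ell^2dUdV)$ is compact, because ${\cal A}\to\infty$ at the horizon and at infinity. Hence ${\mathsf T}_\theta(k)$ is Fredholm of index zero for $\im k>0$, and it is invertible there outside the square (\ref{square}). By the analytic Fredholm theorem, the points where it is not invertible are isolated. By the operator form of Rouch\'e's theorem \cite{GS}, each such point persists, possibly displaced slightly, under a small change of the analytic family in operator norm.

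Fix $\nu$, $m\geq1$ and $n$ as in (A) or (B). Let $\Theta$ be the set of $\theta\in(0,1]$ for which ${\mathsf T}_\theta(k)$ has a nonzero kernel at some $k$ with $\im k>0$. We have just seen that $\Theta$ is open in $(0,1]$.

Suppose that $\theta_i\in\Theta$ and $\theta_i\to\theta_*$. By (\ref{square}) we may assume that the corresponding frequencies converge, $k_i\to k_*$. If $\theta_*>0$ and $\im k_*>0$, then $\theta_*\in\Theta$, since invertibility is an open condition. Otherwise either $\theta_*=0$, or $k_*$ is real and lies in $[0,\mu/\sigma]$. Appendix~\ref{app:ends} shows that the normalized solutions then have a subsequence converging to a nonzero solution that satisfies (\ref{bc}). This was excluded in Sec.~\ref{sec:real}.

So $\Theta$ is open and closed in $(0,1]$, and it does not accumulate at $0$. It is therefore empty. In particular there is no growing mode at $\theta=1$, and the theorem is proved.

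\section{Conclusions}

We have shown that the scalar stability found in \cite{CDY} at infinite radius holds, as a theorem, on the entire thin branch of the Emparan-Reall family. These rings are superradiant and some of them trap light stably, but they do not act as black hole bombs for a massless scalar. At a superradiant frequency the horizon and infinity are separated by a single forbidden region, and the potential is monotone on either side of it, up to terms that the estimates above control.

The same reference suggested, from the static equation, that rings with $\nu$ close to $1$ might carry scalar hair. Section~\ref{sec:nonsuper} shows that regularity on the future horizon rules this out for every $\nu$.

Two questions are not settled here. On fat rings we have not excluded modes with $1\leq|m|<7(1+\nu)/(1-\nu)$. For these the term $b_1-1/16$ in the near region can be too negative, and the matching inequality can fail. This is a limitation of our estimates, and we have no evidence of an instability. Also, mode stability does not by itself give the uniform energy bound that is assumed in \cite{mosch1,benomio}.

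\appendix

\section{\label{app:coord}The far-region coordinates}

From the definitions, $z+\sigma^2=(1+U)(1+\delta V)\ell$, and
\begin{equation}
\partial_Uz=-\frac{Q\ell^2}{V},\qquad \partial_Vz=-\frac{P\ell^2}{U},\qquad \partial_Us=-V\ell^2,\qquad \partial_Vs=U\ell^2 .
\end{equation}
With $PV^2+QU^2=UVE/\ell$, these give
\begin{equation}
\nabla z\cdot\nabla s=0,\qquad |\nabla z|^2=\rho D,\qquad |\nabla s|^2=\rho\,s(1-s),\qquad \ell^2dUdV=\frac{dz\,ds}{\rho},
\end{equation}
which proves (\ref{farform}). We also have
\begin{equation}
z=\ell-s-\delta(1-s)+\frac{\delta s(1-s)}{\ell},\qquad \rho=\ell-\frac{\delta s(1-s)}{\ell}.
\end{equation}
At fixed $s$, $\partial_z\ell=1/E\geq1$. At $z=0$, $\ell=\max\{s,\delta(1-s)\}\geq\delta/\sigma^2$. So $\ell\geq z+1/3$ when $\delta\geq1/2$. Furthermore,
\begin{equation}
\rho^2=\big[z+s+\delta(1-s)\big]^2-4\delta s(1-s)=\frac{4\delta D}{\sigma^4}+\Big[\sigma^2s-\delta+\frac{(1-\delta)z}{\sigma^2}\Big]^2\geq\frac{4\delta D}{\sigma^4}.
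\end{equation}

To obtain (\ref{decomp}), write (\ref{W}) as
\begin{equation}
\frac{EW}{\rho}=k^2(\ep\ell+2-s)-\frac{\mu^2}{s}+\frac{\xi_1^2(1-\delta U)}{z}+\frac{\xi_2^2(1+U)}{z+\sigma^2}.
\end{equation}
Subtract this from $E{\cal W}$, using $\xi_2^2=\delta(\xi_1^2+\mu^2-k^2)$ and
\begin{equation}
\frac{E-1+\delta U}{z}=\frac{\delta U(U+V)}{1-\delta U},\qquad
\frac{E-1-U}{z+\sigma^2}=-\frac{U(U+V)}{1+U},\qquad z+1=\ell\,(1+U-\delta U+\delta UV).
\end{equation}
The result is (\ref{decomp}), with
\begin{equation}
\Gamma_2=\frac{\delta U^2(U+V)}{E}\Big\{\frac{\mu^2-\sigma^2k^2}{1+U}+\frac{\sigma^2\xi_1^2}{(1+U)(1-\delta U)}+\frac{k^2(1-s)^2}{U}+\delta k^2\Big[\frac1{1+U}-\ep s^2\Big]\Big\}.
\end{equation}
Decreasing $z$ at fixed $s$ increases $U$ and $V$ by a common factor, and so increases $1/E$. For $0<\tau\leq1$ the first three terms, each taken with the prefactor, are non-negative and increase under this scaling. For the fourth, note that $s\leq1/(1+U)$ and $\ep<1/2$. The square bracket is then positive, and at fixed $s$
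\begin{equation}
\frac{d}{dU}\Big[\frac{U^3}{1+U}-\ep s^2U^3\Big]\geq\frac{(2-3\ep)U^2}{1+U}\geq0 .
\end{equation}
Thus $\Gamma_2$ is non-negative and non-increasing in $z$. The same is evident for
\begin{equation}
\frac N\rho=\frac{n^2(\ep+U)}{4\ep(1-s)(1+U)(1-\delta U)E}
\end{equation}
and for $\mu^2/(sE)-\Gamma_1$.

\section{\label{app:ends}The wave equation near the horizon and near infinity}

Near each end the equation can be written as
\begin{equation}
u''+\kappa^2u=h\,({\cal L}+{\cal E})u,\qquad r\to\infty ,
\label{end}
\end{equation}
where ${\cal L}\geq3/16$ is self-adjoint and independent of $r$, and ${\cal E}$ is multiplication by a bounded function.

At the horizon take $dr=dV/Q$, $u=\Psi$, $\kappa=\kappa_H$, $h=Q$ and ${\cal L}=H$. Then $h'/h\to-\sigma^2$, and ${\cal E}$ is bounded uniformly for bounded $k$.

At infinity let $z_0=(1+\ep)/\ep$, and take $dr=\sqrt{(z+z_0)/D}\,dz$, $u=[D(z+z_0)]^{1/4}\Phi$, $\kappa=\kappa_\infty$ and $h=1/(z+z_0)\sim4/r^2$. The identity (\ref{decomp}) holds for complex $k$, and it gives
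\begin{equation}
{\cal L}=-\partial_ss(1-s)\partial_s+\frac{\mu^2}{s}+\frac{n^2}{4(1-s)}+\frac3{16}-\theta c_0(1-s)\,\re k^2,\qquad
{\cal E}=-i\theta c_0(1-s)\,\im k^2+O(h).
\end{equation}
For $k$ in the square (\ref{square}) we have ${\cal L}\geq3/16$ and $|{\cal E}|\leq c(\im\kappa+h)$, uniformly in $k$ and $\theta$.

\subsection{Limits of growing modes}

We use a weighted estimate of the red-shift and $r^p$ type \cite{DR}. With $\Pi=u'-i\kappa u$ and any weight $g(r)$, Eq.~(\ref{end}) gives
\begin{equation}
\Big[g\big(\|\Pi\|^2-h\la u,{\cal L}u\ra\big)\Big]'=(g'+2g\,\im\kappa)\|\Pi\|^2+\big[2gh\,\im\kappa-(gh)'\big]\la u,{\cal L}u\ra+2gh\,\re\la\Pi,{\cal E}u\ra .
\label{rp}
\end{equation}
For $g=h^{-1/2}$ the right side is at least
\begin{equation}
\Big(\frac{|h'|}{2h}+2\,\im\kappa-c\sqrt h\,\sup|{\cal E}|\Big)\,g\big(\|\Pi\|^2+h\la u,{\cal L}u\ra\big).
\end{equation}
At both ends the first factor exceeds $|h'|/(4h)$ for $r\geq r_0$, where $r_0$ does not depend on $\theta$ or on $k$ in (\ref{square}).

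For a solution in ${\cal H}$, both $u$ and $\Pi$ are square integrable in $r$. To integrate (\ref{rp}) up to infinity, we truncate $g$ at a large constant. The upper boundary term then has non-positive lower limit. Beyond the truncation point, the only term without a sign is bounded by $c\|\Pi\|\|u\|$, and its integral tends to zero as the truncation is removed. We obtain
\begin{equation}
\int_{r_0}^\infty\frac{|h'|}{h}\Big(h^{-1/2}\|\Pi\|^2+h^{1/2}\|u\|^2\Big)dr\leq c\,\la u,{\cal L}u\ra\big|_{r_0}.
\label{est1}
\end{equation}
At the horizon we repeat the argument with $g=1/h$. The right side of (\ref{rp}) is then at least $|h'|\|\Pi\|^2/(2h^2)-ch\|u\|^2$. The last term is controlled by (\ref{est1}), so
\begin{equation}
\int_{r_0}^\infty h^{-1}\|\Pi\|^2dr\leq c\,\la u,{\cal L}u\ra\big|_{r_0}.
\label{est2}
\end{equation}

Let $K$ be the compact region between the surfaces $r=r_0+1$ at the two ends, and normalize the solutions of Sec.~\ref{sec:growing} in $L^2(K)$. Interior elliptic estimates bound the right sides of (\ref{est1}) and (\ref{est2}) uniformly. The solutions are therefore bounded in $L^2$ on every compact set, and a subsequence converges locally with all derivatives. The limit solves the equation at $(\theta_*,k_*)$ and has unit norm on $K$. By Fatou's lemma it obeys (\ref{est1}) and (\ref{est2}). When both $\kappa$'s are real, these bounds, rewritten in the variables $V$ and $z$, give the conditions (\ref{bc}).

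\subsection{Unique continuation from the horizon}

Consider a mode with real $\kappa_H\neq0$ and $\Psi_H=0$. Expand the smooth function $(1-V)^{i\kappa_H/\sigma^2}\Psi$ in powers of $1-V$. By (\ref{nearform}), the coefficient of order $l\geq1$, multiplied by $l(l-2i\kappa_H/\sigma^2)\neq0$, is a linear expression in the lower coefficients. So all the coefficients vanish, and $u$ decays with its derivatives faster than any exponential in $r$.

Following Kato's method \cite{kato}, put $u_l=e^{lr}u$ and
\begin{equation}
{\cal F}_l=\|u_l'\|^2+(\kappa_H^2+l^2)\|u_l\|^2-h\la u_l,{\cal L}u_l\ra .
\end{equation}
By (\ref{end}),
\begin{equation}
{\cal F}_l'=4l\|u_l'\|^2+|h'|\la u_l,{\cal L}u_l\ra+2h\,\re\la u_l',{\cal E}u_l\ra .
\end{equation}
This is non-negative for $r\geq r_0$, with $r_0$ independent of $l\geq1$. Since ${\cal F}_l\to0$ at the horizon, ${\cal F}_l\leq0$ for $r\geq r_0$. But at fixed $r$ we have $e^{-2lr}{\cal F}_l=2l^2\|u\|^2+O(l)$ as $l\to\infty$. Hence $u=0$ near the horizon, and the solution vanishes.

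\end{document}
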